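\documentclass[aps,twocolumn,floatfix,10pt,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Negative charge initialization of nitrogen vacancy centers without an error floor by delayed multicolor excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nitrogen-vacancy (NV) centers in diamond must be prepared in the negative charge state before their spin can be used. At room temperature, simultaneous green and infrared (IR) illumination does this with a fidelity of up to about 95\%. It leaves an error floor, because both colors ionize the center as well as recharge it. Here we show that separating the two colors in time removes the floor. Within the seven-level model of NV photo-dynamics, we prove that the error $\eps$ can be made arbitrarily small without feedback if and only if the excited-state lifetime $\tau_0$ of NV$^0$ exceeds the longest excited triplet lifetime $\tau_-$ of NV$^-$, as it does in measurements. The shortest preparation time over all waveforms of the two lasers is then, up to constant factors, $\eps^{-\alpha}\ln(1/\eps)$, with $\alpha=(\tau_0+\tau_-)/(\tau_0-\tau_-)$. Weak green pulses, each followed by a delayed IR pulse, attain this scaling. For published rates and a spin-mixed excited state, a closed-form bound predicts 95\% in 50~$\mu$s, 99\% in 2.4~ms and 99.5\% in about 18~ms. These predictions have not been tested experimentally.
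\end{abstract}

\maketitle

The negatively charged nitrogen-vacancy center (NV$^-$) has a spin that can be polarized and read out optically under ambient conditions \cite{Doherty}. Placed near the diamond surface, it can sense nanoscale samples \cite{Staudacher}. The green light used to address it also converts it to and from the neutral state NV$^0$, so that about 30\% of experimental runs start in the wrong charge state \cite{Aslam}. This error compounds when several centers must be negative at once.

Adding IR light reduces the error. Meirzada \emph{et al.} \cite{Meirzada} constructed a rate equation model for 532~nm and 1064~nm excitation, measured its ionization and recombination rates, and calculated an NV$^-$ population of about 78\% for shallow centers. With shorter IR wavelengths, Hopper \emph{et al.} measured 91--95\% in bulk \cite{Hopper16}. Mahdia \emph{et al.} reached 95\% within 300~$\mu$s for shallow centers, and quote $96\pm2\%$ in one setting \cite{Mahdia}. A strong green pulse followed by a weak one also helps \cite{Wirtitsch}. Other approaches need further resources, such as cryogenic resonant excitation \cite{Siyushev}, doping \cite{Doi}, or photon counting with feedback on each center. The last has given 99.4\% in an average of 7~ms \cite{Hopper20}. To our knowledge, neither a fixed room-temperature pulse sequence with vanishing error nor the limit on the speed of such a sequence has been established.

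In this work we obtain both for the model of Ref.~\cite{Meirzada}. The sequence waits after each green pulse until the surviving excitations are almost all neutral, and only then applies the IR. Discrimination by waiting is familiar from kinetic proofreading \cite{Hopfield} and time-gated microscopy \cite{Vicidomini}, and the two NV charge states are known to differ in lifetime \cite{Storteboom}. The closest precedents are the pulse pairs with which Hacquebard and Childress measured charge conversion rates \cite{HC}, and a delay proposed for avoiding ionization during IR spin readout \cite{Meirzada19}. Our contribution is to turn the delay into a charge pump with no error floor, and to prove that no other waveform has better scaling. All results are analytical. We report no experiments or simulations.

The model has seven levels. NV$^-$ has ground and excited triplet populations $P^-_{g,m}$ and $P^-_{e,m}$, with $m=|m_s|=0,1$, and a singlet population $P_s$. NV$^0$ has ground and excited populations $P^0_g$ and $P^0_e$. They obey \cite{Meirzada,Meirzada19}
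\begin{align}
\dot P^-_{g,m}&=-uP^-_{g,m}+K^-_fP^-_{e,m}+K_{sg,m}P_s+w_mK_rP^0_e,\nonumber\\
\dot P^-_{e,m}&=uP^-_{g,m}-(K^-_m+K_i)P^-_{e,m},\nonumber\\
\dot P_s&=\textstyle\sum_mK_{s,m}P^-_{e,m}-K_{sg}P_s,\nonumber\\
\dot P^0_g&=-buP^0_g+K^0P^0_e+K_iP^-_e,\nonumber\\
\dot P^0_e&=buP^0_g-(K^0+K_r)P^0_e .\label{model}
\end{align}
Here $P^-_e=\sum_mP^-_{e,m}$, $K^-_m=K^-_f+K_{s,m}$, $K_{sg}=\sum_mK_{sg,m}$ and $w_0+w_1=1$. The controls are the green excitation rate $u(t)\ge0$ and the IR power $v(t)\ge0$. They set the ionization and recombination rates
\begin{equation}
K_i=\mu u+\kappa_iv,\qquad K_r=\nu u+\kappa_rv .
\end{equation}
All constant coefficients are positive, and $K_{s,0}\le K_{s,1}$. We write $K^-=K^-_0=1/\tau_-$ for the slowest decay rate of the excited triplet, $K^0=1/\tau_0$, and
\begin{equation}
\Delta=K^--K^0,\qquad \rho=\max\{1,\nu/\mu,\kappa_r/\kappa_i\},
\end{equation}
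so that $K_r\le\rho K_i$ at all times. The initialization error is $n=P^0_g+P^0_e$, and
\begin{equation}
\dot n=K_iP^-_e-K_rP^0_e .\label{ndot}
\end{equation}

We first consider constant illumination with $u>0$. In the steady state the two fluxes in Eq.~(\ref{ndot}) are equal. Expressing each population through this common flux gives
\begin{equation}
\frac{n}{1-n}=\frac{K_i}{bK_r}\,\frac{K^0+K_r+bu}{\bar K+K_i+(1+\sigma)u},\label{cw}
\end{equation}
where $\bar K=\sum_mK^-_mP^-_{e,m}/P^-_e\le K^-_1$ and $\sigma=P_s/P^-_e\le K_{s,1}/K_{sg}$. A ratio of sums of positive terms is at least the smallest termwise ratio. Hence
\begin{equation}
\frac{n}{1-n}\ge\min\Big\{\frac{K^0}{\rho bK^-_1},\ \frac1b,\ \frac{K_{sg}}{\rho(K_{sg}+K_{s,1})}\Big\}.
\end{equation}
No choice of the two powers removes this floor.

We next consider a periodic sequence. Each cycle consists of a green pulse of duration $t_G$ and area $p=\int u\,dt$, a dark delay $\tau$, and an IR pulse of constant power $v$ and duration $t_R$. The period is $t_c=t_G+\tau+t_R$. We define $\lambda=e^{-K^-(\tau+t_R)}$ and the IR conversion yields
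\begin{align}
\eta_r&=\frac{\kappa_rv}{\kappa_rv+K^0}\big[1-e^{-(\kappa_rv+K^0)t_R}\big],\nonumber\\
\eta_i&=\frac{\kappa_iv}{\kappa_iv+K^-}\big[1-e^{-(\kappa_iv+K^-)t_R}\big].
\end{align}

To bound the ionization we use $\dot P^-_e\le u-(K^-+K_i)P^-_e$. Suppose that a cycle starts with $P^-_e=y\le p\lambda/(1-\lambda)$. One dark pause of length $\ln(1/p\lambda)/K^-$ ensures this for the first cycle. During the green pulse $P^-_e$ is at most $y$ plus the area delivered so far, so this pulse ionizes at most $\mu(py+p^2/2)$. The IR pulse ionizes at most $(y+p)\eta_ie^{-K^-\tau}$. The cycle ends with $P^-_e\le(y+p)\lambda\le p\lambda/(1-\lambda)$, so the same bounds hold in the next one. The ionization per cycle is therefore at most
\begin{equation}
L=\frac{p\,\eta_ie^{-K^-\tau}+\tfrac12(1+\lambda)\mu p^2}{1-\lambda}.\label{L}
\end{equation}

Now take a center that is neutral at the start of a cycle. It is already excited, or becomes excited during the green pulse, with probability at least $1-e^{-bp}$. It then avoids spontaneous decay until the IR pulse with probability at least $e^{-K^0(t_G+\tau)}$. If the green light has not yet recharged it, the IR does so with probability $\eta_r$. The recombination per cycle is thus at least $Gn$, where
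\begin{equation}
G=(1-e^{-bp})\,\eta_r\,e^{-K^0(t_G+\tau)} .\label{G}
\end{equation}
Integrating Eq.~(\ref{ndot}) over cycle $k$ gives $n_{k+1}\le(1-G)n_k+L$. After $N$ cycles,
\begin{equation}
n_N\le\frac LG+\Big(n_0-\frac LG\Big)(1-G)^N .\label{bound}
\end{equation}
This bound involves no adiabatic approximation. It holds for any spin polarization and any singlet lifetime.

For short, weak green pulses and $\lambda\ll1$, the residual term is
\begin{equation}
\frac LG\simeq\frac{\eta_i}{b\eta_r}\,e^{-\Delta\tau}+\frac{\mu p}{2b\eta_r}\,e^{K^0\tau}.\label{approx}
\end{equation}
The first term is ionization by the IR, which the delay suppresses when $\Delta>0$. The second is ionization by the green pulse. It requires two green photons whereas recharging requires one, so it is suppressed by lowering $p$. Both terms can be made arbitrarily small, even for an IR wavelength that favors ionization.

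To find the time required, fix $v$, $t_G$ and $t_R$, and set $p=e^{-K^-\tau}$. Eqs.~(\ref{L}) and (\ref{G}) then give $L/G\le C_0e^{-\Delta\tau}$ and $1/G\le C_0e^{(K^-+K^0)\tau}$ for all $\tau\ge0$, with a constant $C_0\ge1$. We run stages $j=0,1,\dots$, choosing the delay so that $C_0e^{-\Delta\tau}=2^{-j-2}$ and using $N=\lceil\ln4/G\rceil$ cycles. By Eq.~(\ref{bound}), stage $j$ takes $n\le2^{-j}$ to $n\le2^{-j-1}$. Including its initial pause, it lasts $O[(j+1)2^{j\alpha}]$, where
\begin{equation}
\alpha=\frac{K^-+K^0}{K^--K^0}=\frac{\tau_0+\tau_-}{\tau_0-\tau_-}.\label{alpha}
\end{equation}
Summing over stages, an error $\eps$ is reached in a time $O[\eps^{-\alpha}\ln(1/\eps)]$.

One might hope to do better with intense or overlapping pulses, or by sheltering NV$^-$ in the singlet. None of these improves the scaling. Let the center start in any mixture of ground states with $n(0)>0$. Let $T_{\min}(\eps)$ be the infimum of the times in which $n\le\eps$ can be reached, over all piecewise continuous $u(t)$ and $v(t)$, with no limit on power. Our main result is that, for $\Delta>0$ and all sufficiently small $\eps$,
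\begin{equation}
c_1\,\eps^{-\alpha}\ln\frac1\eps\ \le\ T_{\min}(\eps)\ \le\ c_2\,\eps^{-\alpha}\ln\frac1\eps ,\label{main}
\end{equation}
where $c_1,c_2>0$ depend only on the coefficients of the model. For $\Delta\le0$, sufficiently small errors cannot be reached at all. The upper bound was derived above, and the other two statements are proved in the Supplemental Material. The cross-sections, which vary with wavelength and depth \cite{Meirzada}, enter only the prefactors. The exponent is fixed by two lifetimes.

We now evaluate Eq.~(\ref{bound}) for published rates. For 1064~nm we take $\kappa_i=1.20$ and $\kappa_r=3.17$~MHz/mW \cite{Meirzada}. For green light we take $b=1.3$ and $\mu=0.037$ \cite{HC}. An NV$^0$ lifetime of 19~ns \cite{Liaugaudas} gives $K^0\simeq53$~MHz. The NV$^-$ lifetimes are 12.0~ns for $m_s=0$ and 7.8~ns for $m_s=\pm1$ \cite{Batalov}, so $K^-\simeq83$~MHz and $\alpha\simeq4.5$. Mixing the spin sublevels shortens the longest lifetime \cite{Tetienne}. In the limit of a strong field along $\langle100\rangle$, for example, every eigenstate has $m_s=0$ weight $1/3$. Then $K^-\simeq113$~MHz and $\alpha\simeq2.8$. Eq.~(\ref{bound}) still applies, since it uses only a lower bound on the decay rate of the excited triplet.

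\begin{table}[tb]
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\tau$ [ns] & $p$ & $N$ & $G$ & $L/G$ [\%] & $n$ [\%] & $T$ [ms]\\
\hline
40 & 0.08 & 800 & $7.18\cdot10^{-3}$ & 4.44 & 4.75 & 0.05\\
55 & 0.016 & 3300 & $6.75\cdot10^{-4}$ & 1.79 & 2.11 & 0.30\\
67 & 0.004 & 24000 & $9.01\cdot10^{-5}$ & 0.853 & 1.00 & 2.4\\
78 & 0.001 & 160000 & $1.26\cdot10^{-5}$ & 0.418 & 0.50 & 18.1\\
\hline
85 & 0.007 & 80000 & $6.06\cdot10^{-5}$ & 4.24 & 5.00 & 8.5\\
\hline
\end{tabular}
\caption{Upper bounds on the error $n$ at total elapsed time $T$, from Eq.~(\ref{bound}), starting from $n=1$. The first four rows are consecutive stages with spin mixing ($K^-=113$~MHz, $\eta_i=0.2293$). The last row is a separate run without mixing ($K^-=83$~MHz, $\eta_i=0.2745$). In all rows $t_G=0.1$~ns, $t_R=20$~ns, $v=30$~mW and $\eta_r=0.6089$, and a 1~$\mu$s pause precedes the stage. $G$ is rounded down, and errors and times are rounded up.}
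\label{tab}
\end{table}

Table~\ref{tab} gives a schedule whose IR power lies within the range used in Ref.~\cite{Meirzada}. With spin mixing, weak simultaneous illumination dominated by the IR leaves a 12\% error according to Eq.~(\ref{cw}). The delayed sequence leaves at most 2.11\% after 300~$\mu$s, compared with the 5\% reported for that duration in Ref.~\cite{Mahdia}. After about 18~ms it exceeds the 99.4\% fidelity obtained by feedback \cite{Hopper20}. It is slower than feedback at this level, but it needs no photon detection and can act on many centers at once.

These numbers combine central values from different samples and assume complete extinction between pulses. In particular, $\mu$ was measured in bulk, and Ref.~\cite{Meirzada} finds stronger green ionization near the surface. This costs only time. If $\mu$ is $k$ times larger, the substitution $p\to p/k$ divides $L$ by $k$ and $G$ by at most $k$, so $kN$ cycles give the same error bounds. Spin mixing must be switched off before the spin is polarized. Polarization can then be done with weak green pulses alone. By Eq.~(\ref{L}) with $\eta_i=0$, a total area $U$ adds a charge error of at most about $\mu pU/2$, which vanishes with $p$.

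Finally, we consider processes that Eq.~(\ref{model}) omits. The Supplemental Material shows that the upper bound in Eq.~(\ref{main}) survives, with a different prefactor, if we add the metastable NV$^0$ quartet \cite{Razinkovas}, green ionization of the singlet \cite{Blakley}, and stimulated emission \cite{HC}. If we also add two-photon IR ionization of the singlet and three-photon IR ionization of the ground state \cite{Hopper16,Mahdia}, the error can still be made arbitrarily small, although our bound on the time has a much larger exponent. Two other processes can restore a floor. One is single-photon IR ionization of the singlet, which should be avoided by the choice of wavelength. The other is ionization in the dark, seen for some shallow centers \cite{Bluvstein}. A dark rate $K_d$ adds $K_dt_c$ to $L$. For $K_d=1$~s$^{-1}$ this raises $L/G$ by about 0.01, 0.1 and 0.8 percentage points in stages two to four of Table~\ref{tab}. The last stages therefore require a charge-stable surface.

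In conclusion, the error floor of two-color charge initialization in the model of Ref.~\cite{Meirzada} can be removed by timing alone. A delay between the green and IR pulses converts the lifetime difference of the two charge states into an exponentially growing preference for NV$^-$. The resulting sequence is optimal up to a constant factor among all waveforms of the two lasers. A direct test would be to measure the steady-state charge population as a function of the delay at low green power, and compare it with Eq.~(\ref{approx}).

\section*{Supplemental Material}

\emph{Lower bound on the preparation time.} We regard Eq.~(\ref{model}) as a Markov jump process and take both lasers to be off outside $[0,T]$. Suppose that $n(T)\le\eps$ and $n(0)>4\eps$. All constants and smallness conditions below are independent of the waveforms and of $T$.

Let $S_r$ and $S_i$ be the waiting times after $t$ for the first event of a Poisson process with rate $K_r$ or $K_i$, respectively. They may be infinite. Define
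\begin{equation}
h_r(t)=\langle e^{-K^0S_r}\rangle,\qquad h_m(t)=\langle e^{-K^-_mS_i}\rangle .
\end{equation}
These are the probabilities that a center in the corresponding excited state at time $t$ changes its charge before it decays. They are continuous, vanish at $T$, and satisfy
\begin{align}
\dot h_r&=(K^0+K_r)h_r-K_r,\nonumber\\
\dot h_m&=(K^-_m+K_i)h_m-K_i .\label{back}
\end{align}
The probability that the present ground state of the center, or the next one it reaches, is neutral equals
\begin{equation}
\Phi=P^0_g+(1-h_r)P^0_e+\textstyle\sum_mh_mP^-_{e,m}.
\end{equation}
We have $\Phi(0)=n(0)$, $\Phi(T)=n(T)$ and $P^0_g\le\Phi$. On differentiating with Eqs.~(\ref{model}) and (\ref{back}), the excited populations cancel:
\begin{equation}
\dot\Phi=u\Big[\textstyle\sum_mh_mP^-_{g,m}-bh_rP^0_g\Big].\label{Phi}
\end{equation}

Let $t_0$ be the last time at which $\Phi=4\eps$, so that $P^0_g\le\Phi\le4\eps$ on $[t_0,T]$. Let $U(t)=\int_{t_0}^tu\,dt'$. Eq.~(\ref{Phi}) gives $\dot\Phi\ge-bu\Phi$, and hence $\Phi\ge4\eps e^{-bU}$. Since $\Phi(T)\le\eps$, there is a time $t_1<T$ with $bU(t_1)=\ln2$, and
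\begin{equation}
\Phi(t_1)-\Phi(T)\ge\eps .\label{drop}
\end{equation}
We show in four steps that this decrease must be slow.

\emph{Step 1: a small error requires weak green light.} Fix $\xi>0$. We claim that, for small enough $\eps$ and every $t\in[t_0,T]$, the population outside the three ground states is at most $\xi$, and the green area in $[t-1/K^-,t]$ is at most 1.

Let $K_<$ and $K_>$ be the smallest and largest of $K^0,K^-_0,K^-_1$. Choose $\ell\ge1/K^-$ and $0<A\le1$ such that
\begin{equation}
(K_<^{-1}+K_{sg}^{-1})/\ell\le\xi/2,\qquad\max(1,b)A\le\xi/2 .
\end{equation}
Suppose that the area in $[t-\ell,t]$ is at least $A$. Pick $t'\ge t-\ell$ so that the area in $[t',t]$ equals $A$. Since $\dot P_s\le K_{s,1}(1-P_s)-K_{sg}P_s$ and $P_s(0)=0$, the center is outside the singlet at $t'$ with probability at least $\delta=K_{sg}/(K_{sg}+K_{s,1})$.

Generate the spontaneous decays of the three excited states by thinning an independent Poisson clock of rate $K_>$. This clock is silent on $[t',t]$ with probability at least $e^{-K_>\ell}$. The center then moves only around the light-driven loop of excitation, ionization, excitation and recombination. Each step has rate at least $\mu_*u$, with $\mu_*=\min(1,b,\mu,\nu)$, and at most three steps lead to the neutral ground state. Once there, the center stays until $t$ with probability at least $e^{-bA}$. Therefore
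\begin{equation}
P^0_g(t)\ge\delta\,e^{-K_>\ell-bA}\,e^{-\mu_*A}(\mu_*A)^3/6 .
\end{equation}
For small $\eps$ this contradicts $P^0_g\le4\eps$. The area in $[t-\ell,t]$ is thus less than $A\le1$.

A center outside the ground states at $t$ was either excited during $[t-\ell,t]$ or spent that whole interval outside them. The first event has probability at most $\max(1,b)A$. The mean time to reach a ground state is at most $K_<^{-1}+K_{sg}^{-1}$ under any illumination, so Markov's inequality bounds the second by $\xi/2$. This proves the claim.

\emph{Step 2: the $m=0$ state cannot be kept empty.} Let $M$ be the probability that the present or next ground state is the NV$^-$ state with $m=0$. By Step 1, $M-\xi\le P^-_{g,0}\le M$. Like $\Phi$, the quantity $M$ changes only through excitation out of the ground states. An excitation from $m=1$ ends in $m=0$ with probability $q(1-h_1)$, where $q=K_{s,1}K_{sg,0}/(K^-_1K_{sg})\in(0,1)$. Keeping only this gain and the largest possible loss,
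\begin{equation}
\dot M\ge u\big[-M+q(1-h_1)P^-_{g,1}\big].
\end{equation}
Eq.~(\ref{Phi}) gives $\dot\Phi\ge u[h_1P^-_{g,1}-b\Phi]$, and Step 1 gives $P^-_{g,1}\ge1-\xi-M-\Phi$. For $Y=M+q\Phi$ we obtain, on $[t_0,T]$,
\begin{align}
\dot Y&\ge u\big\{q[1-\xi-(1+b)\Phi]-(1+q)M\big\}\nonumber\\
&\ge u\,(q/2-2Y),
\end{align}
provided $\xi+4(1+b)\eps\le1/2$. Thus $Y\ge(q/4)(1-e^{-2U})$. For $t\ge t_1$ this is at least $2\theta$, where $\theta=(q/8)(1-2^{-2/b})$. We now choose $\xi=\theta/2$ and require $4\eps\le\theta/2$. Then $P^-_{g,0}\ge Y-4\eps-\xi\ge\theta$ on $[t_1,T]$.

Set $\eps'=8b\eps/\theta$. Eq.~(\ref{Phi}) now gives $-\dot\Phi\le(\theta/2)u(\eps'h_r-2h_0)$ on $[t_1,T]$. Call a time in this interval \emph{productive} if $h_0\le\eps'h_r$. The productive times form a closed set, whose indicator function we denote by $\Pi(t)$. Checking the two cases $\Pi=0,1$ shows that
\begin{equation}
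-\dot\Phi\le\tfrac12\theta\,u\,(\eps'h_r\Pi-h_0).\label{rate}
\end{equation}

\emph{Step 3: recombination is unlikely at productive times.} The probability $h_0$ can only decrease if $K_i$ is replaced by the smaller rate $K_r/\rho$. Using $\rho\ge1$,
\begin{align}
h_0(t)&\ge\int_t^\infty\frac{K_r(t')}{\rho}\,e^{-K^-(t'-t)-\int_t^{t'}K_r/\rho}\,dt'\nonumber\\
&\ge\rho^{-1}\langle e^{-K^-S_r}\rangle .\label{compare}
\end{align}
If $\Delta\le0$, this implies $h_0\ge h_r/\rho$. For $\rho\eps'<1$, Eq.~(\ref{rate}) then gives $\dot\Phi\ge0$, which contradicts Eq.~(\ref{drop}). Small errors are therefore unreachable when $\Delta\le0$.

From now on $\Delta>0$ and $2\rho\eps'<1$. Jensen's inequality turns Eq.~(\ref{compare}) into $h_0\ge h_r^{K^-/K^0}/\rho$. At a productive time, therefore,
\begin{equation}
h_r\le h_*\equiv(\rho\eps')^{K^0/\Delta}.
\end{equation}
Let $W=\Delta^{-1}\ln[1/(2\rho\eps')]$, and let $t\le t'\le t+W$ be two productive times. Split the average defining $h_r(t)$ according to whether $S_r\le t'-t$:
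\begin{equation}
h_r(t)\le e^{\Delta W}\langle e^{-K^-S_r}\rangle+e^{-K^0(t'-t)}h_r(t').
\end{equation}
By Eq.~(\ref{compare}), the first term is at most $e^{\Delta W}\rho\eps'h_r(t)=h_r(t)/2$. Hence
\begin{equation}
h_r(t)\le2h_*e^{-K^0(t'-t)}.\label{tail}
\end{equation}

\emph{Step 4: green ionization limits the gain.} Consider a block $B\subset[t_1,T]$, meaning an interval of length at most $1/K^-$. Its green area satisfies $U_B\le1$ by Step 1. Let $V(t)$ be the area between $t$ and the end of the block. Since $K_i\ge\mu u$,
\begin{equation}
h_0(t)\ge e^{-1}(1-e^{-\mu V})\ge e^{-1}(1-e^{-\mu})V .
\end{equation}
It follows that $\int_Buh_0\,dt\ge\chi U_B^2$, with $\chi=(1-e^{-\mu})/(2e)$. Let $h_B$ be the supremum of $h_r\Pi$ on $B$. By Eq.~(\ref{rate}), the decrease of $\Phi$ across $B$ is at most
\begin{equation}
\tfrac12\theta\,(\eps'h_BU_B-\chi U_B^2)\le\frac{\theta\eps'^2h_B^2}{8\chi}.
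\end{equation}

Divide $[t_1,T]$ into at most $1+T/W$ windows of length at most $W$. In a window with no productive time, $\Phi$ does not decrease. In any other window, let $t'$ be the last productive time, after which $\Phi$ does not decrease. Cut the part before $t'$ into blocks of length $1/K^-$, numbered $j=0,1,\dots$ backward from $t'$. The earliest block may be shorter. Eq.~(\ref{tail}) gives $h_B\le2h_*e^{-jK^0/K^-}$ in block $j$. The decrease across the window is thus at most
\begin{equation}
\frac{\theta\eps'^2h_*^2}{2\chi(1-e^{-2K^0/K^-})}=C_1\eps^{1+\alpha},
\end{equation}
where $C_1$ is a constant and we used $2+2K^0/\Delta=1+\alpha$. Eq.~(\ref{drop}) now requires $\eps\le(1+T/W)C_1\eps^{1+\alpha}$, that is,
\begin{equation}
T\ge\frac1\Delta\Big(\frac{\eps^{-\alpha}}{C_1}-1\Big)\ln\frac{\theta}{16\rho b\eps}.
\end{equation}
This is the lower bound in Eq.~(\ref{main}).

\emph{Additional levels and transitions.} We extend the model as follows. A quartet level of NV$^0$, counted in $n$, decays to the neutral ground state at a fixed positive rate. It may be fed by part of the decay $K^0$. Ionization may end in the quartet or the neutral ground state, and recombination from the neutral excited state may end in the ground triplet or the singlet. Green light ionizes the singlet at a rate $O(u)$. The IR stimulates emission at rates $O(v)$, ionizes the singlet at a rate $O(v^2)$, and ionizes the ground triplet at a rate $O(v^3)$. Further recombination channels into the ground triplet are allowed. We measure $v\le1$ in units of a fixed reference power, keep $t_G$ and $t_R$ fixed, and take $\tau$ large and $p$ small.

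After a dark pause of length $O[\tau+\ln(1/p)]$, the bound on $P^-_e$ in the main text holds unchanged. The neutral excited state and the singlet each receive a population $O(p)$ per cycle and lose at least a fixed fraction of their content, so both populations remain $O(p)$. The ionization per cycle is then at most $L'$, and a center starting the cycle in the neutral ground state recombines with probability at least $G'$, where
\begin{align}
L'&=C\,(pv\,e^{-K^-\tau}+p^2+pv^2+v^3),\nonumber\\
G'&=c\,pv\,e^{-K^0\tau},
\end{align}
with positive constants $C$ and $c$. The last two terms of $L'$ arise only from the two multiphoton IR processes.

Let $x_k\le n_k$ be the combined population of the neutral excited state and the quartet at the start of cycle $k$. Then
\begin{align}
n_{k+1}&\le n_k-G'(n_k-x_k)+L',\nonumber\\
x_{k+1}&\le\tfrac12x_k+bp\,n_k+L'.
\end{align}
The three terms in the second line count centers that stay in these two levels for the whole cycle, neutral centers that are newly excited, and centers that are newly ionized. The factor $1/2$ is valid for large $\tau$. If $bp\le1/8$ and $G'\le1/4$, the combination $Z_k=n_k+4G'x_k$ obeys $Z_{k+1}\le(1-G'/2)Z_k+2L'$. Consequently
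\begin{equation}
n_N\le4L'/G'+2n_0e^{-NG'/2}.
\end{equation}

Without the multiphoton IR processes, choose $v=1$ and $p=e^{-K^-\tau}$. Then $L'/G'=O(e^{-\Delta\tau})$ and $1/G'=O(e^{(K^-+K^0)\tau})$. The staged schedule of the main text, started at a sufficiently long delay and with $O(1/G')$ cycles per stage, again takes a time $O[\eps^{-\alpha}\ln(1/\eps)]$. With these processes, choose $v=e^{-2K^-\tau}$ and $p=e^{-3K^-\tau}$. We still have $L'/G'=O(e^{-\Delta\tau})$, and the same argument applies with $\alpha$ replaced by $(5K^-+K^0)/\Delta$. Optimality is claimed only for Eq.~(\ref{model}).

\begin{thebibliography}{99}
\bibitem{Doherty} M. W. Doherty \emph{et al.}, Phys. Rep. \textbf{528}, 1 (2013).
\bibitem{Staudacher} T. Staudacher \emph{et al.}, Science \textbf{339}, 561 (2013).
\bibitem{Aslam} N. Aslam, G. Waldherr, P. Neumann, F. Jelezko, and J. Wrachtrup, New J. Phys. \textbf{15}, 013064 (2013).
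\bibitem{Meirzada} I. Meirzada, Y. Hovav, S. A. Wolf, and N. Bar-Gill, Phys. Rev. B \textbf{98}, 245411 (2018). Values are quoted from arXiv:1709.04776.
\bibitem{Hopper16} D. A. Hopper, R. R. Grote, A. L. Exarhos, and L. C. Bassett, Phys. Rev. B \textbf{94}, 241201 (2016).
\bibitem{Mahdia} M. Mahdia, A. Lozovoi, J. Rovny, Z. Yuan, C. A. Meriles, and N. P. de Leon, Phys. Rev. Applied \textbf{25}, 014006 (2026). Values are quoted from arXiv:2506.00707.
\bibitem{Wirtitsch} D. Wirtitsch \emph{et al.}, Phys. Rev. Research \textbf{5}, 013014 (2023).
\bibitem{Siyushev} P. Siyushev \emph{et al.}, Phys. Rev. Lett. \textbf{110}, 167402 (2013).
\bibitem{Doi} Y. Doi \emph{et al.}, Phys. Rev. B \textbf{93}, 081203 (2016).
\bibitem{Hopper20} D. A. Hopper, J. D. Lauigan, T.-Y. Huang, and L. C. Bassett, Phys. Rev. Applied \textbf{13}, 024016 (2020); arXiv:1907.08741.
\bibitem{Hopfield} J. J. Hopfield, Proc. Natl. Acad. Sci. USA \textbf{71}, 4135 (1974).
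\bibitem{Vicidomini} G. Vicidomini \emph{et al.}, Nat. Methods \textbf{8}, 571 (2011).
\bibitem{Storteboom} J. Storteboom, P. Dolan, S. Castelletto, X. Li, and M. Gu, Opt. Express \textbf{23}, 11327 (2015).
\bibitem{HC} L. Hacquebard and L. Childress, Phys. Rev. A \textbf{97}, 063408 (2018).
\bibitem{Meirzada19} I. Meirzada, S. A. Wolf, A. Naiman, U. Levy, and N. Bar-Gill, Phys. Rev. B \textbf{100}, 125436 (2019).
\bibitem{Liaugaudas} G. Liaugaudas \emph{et al.}, J. Phys.: Condens. Matter \textbf{24}, 435503 (2012).
\bibitem{Batalov} A. Batalov \emph{et al.}, Phys. Rev. Lett. \textbf{100}, 077401 (2008).
\bibitem{Tetienne} J.-P. Tetienne \emph{et al.}, New J. Phys. \textbf{14}, 103033 (2012).
\bibitem{Razinkovas} L. Razinkovas, M. Maciaszek, F. Reinhard, M. W. Doherty, and A. Alkauskas, Phys. Rev. B \textbf{104}, 235301 (2021).
\bibitem{Blakley} S. M. Blakley \emph{et al.}, arXiv:2301.10383.
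\bibitem{Bluvstein} D. Bluvstein, Z. Zhang, and A. C. Bleszynski Jayich, Phys. Rev. Lett. \textbf{122}, 076101 (2019).
\end{thebibliography}

\end{document}
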